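\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MC}{\mathcal{N}_C}
\newcommand{\JC}{J_C}
\newcommand{\HA}{H_A}
\newcommand{\PA}{P_A}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
{\bf ALGEBRAIC CLASSES ON THE MODULI SPACE\\
OF RANK 2 BUNDLES, BY DUALITY}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\it Abstract.}
Balaji, King and Newstead showed that the algebraic classes on the Jacobian
of a curve determine those on its moduli space of stable rank 2 bundles with
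fixed odd determinant. This paper gives a short proof of their result. One
algebraic correspondence bounds the algebraic cohomology of the moduli space
from below, its transpose bounds it from above, and the two bounds agree.
No flips, symmetric powers or motives are needed.

\medskip
\noindent{\it 2020 Mathematics Subject Classification.}
Primary: 14H60, 14C25. Secondary: 14D20, 14F25.

\section{Introduction}

Fix a compact Riemann surface $C$ of genus $g\geq2$, with Jacobian $\JC$.
The stable rank 2 bundles on $C$ whose determinant is a given line bundle
$\xi$ of odd degree form a smooth projective variety $\MC$ of dimension
$n=3g-3$.

Cohomology will always have rational coefficients. If $X$ is smooth and
projective, write $\HA^p(X)\subseteq H^{2p}(X)$ for the span of the classes
of subvarieties of codimension $p$, and put
\[
 P(X;t)=\sum_m \dim H^m(X)\,t^m,\qquad
 \PA(X;t)=\sum_p \dim\HA^p(X)\,t^p .
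\]
The elements of $\HA^*(X)=\bigoplus_p\HA^p(X)$ are called algebraic.
Products, pull-backs and push-forwards of algebraic classes are algebraic.

Let $\cU$ be a universal bundle on $C\times\MC$, and let $\cL$ be a
Poincar\'e bundle of degree 0 on $C\times\JC$, trivial on some slice
$\{pt\}\times\JC$. Let $f\in H^2(C)$ be the class of a point and
$e_1,\dots,e_{2g}$ a basis of $H^1(C)$. The K\"unneth decompositions
\begin{equation}\label{kun}
 c_2(\End\cU)=2\alpha f+4\psi-\beta,\qquad
 \psi=\sum_a\psi_ae_a,\qquad
 c_1(\cL)=\phi=\sum_a\phi_ae_a
\end{equation}
define classes $\alpha,\psi_a,\beta$ on $\MC$, of degrees $2,3,4$, and a
basis $\phi_1,\dots,\phi_{2g}$ of $H^1(\JC)$. Since $H^*(\JC)$ is the
exterior algebra on this basis, the substitution $\phi_a\mapsto\psi_a$
gives a homomorphism of $\QQ[\alpha,\beta]$-algebras
\[
 \nu:\QQ[\alpha,\beta]\otimes H^*(\JC)\longrightarrow H^*(\MC).
\]
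We take as known two classical facts about ordinary cohomology. The first is
Newstead's theorem \cite{Ne2} that $\nu$ is surjective. The second is the
formula for the Betti numbers (\cite{Ne1}, \cite{Ha}),
\begin{equation}\label{harder}
 P(\MC;t)=\frac{P(\JC;t^3)-t^{2g}P(\JC;t)}{(1-t^2)(1-t^4)} .
\end{equation}
From these, with the Grothendieck--Riemann--Roch and Hard Lefschetz theorems,
we shall deduce both main results of Balaji, King \& Newstead \cite{BKN},
for every curve $C$.

\begin{theorem}\label{one}
\[
 \PA(\MC;t)=\frac{\PA(\JC;t^3)-t^g\PA(\JC;t)}{(1-t)(1-t^2)} .
\]
\end{theorem}

\begin{theorem}\label{two}
\[
 \HA^*(\MC)=\nu\bigl(\QQ[\alpha,\beta]\otimes\HA^*(\JC)\bigr).
\]
\end{theorem}

The difficulty in both statements is to show that $\MC$ carries no unexpected
algebraic classes. Our observation is that Poincar\'e duality already does
this. For $2p\leq n$, the map $\nu$ identifies $H^{2p}(\MC)$ with a direct sum
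of groups $H^{2k}(\JC)$, and it is induced by algebraic cycles. The same
cycles induce its transpose, so there are injections
\[
 \bigoplus\HA^k(\JC)\hookrightarrow\HA^p(\MC)\hookrightarrow
 \HA^{n-p}(\MC)\hookrightarrow\bigoplus\HA^{g-k}(\JC),
\]
the middle one given by Hard Lefschetz. The two ends have the same dimension,
and the two theorems follow together.

In \cite{BKN}, Theorem \ref{one} is obtained by following algebraic cohomology
through the flips of Thaddeus \cite{Th}, after computing it for all symmetric
powers of $C$ from Collino's description of their Chow rings \cite{Co}.
Theorem \ref{two} is then derived from Theorem \ref{one}, using the
algebraicity of $\nu$, a duality of Lieberman \cite{Lieb} and a monomial basis
of $H^*(\MC)$. We show that the ingredients of this last step suffice for both
theorems, so that \S\S2--4 of \cite{BKN}, along with \cite{Th} and \cite{Co},
can be dropped. The three ingredients are known, but we include a short proof
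of each.

Later work has refined Theorem \ref{one} to statements about motives, which we
do not reprove. Del Ba\~no computed the motivic Poincar\'e polynomial, in rank
2 again by flips \cite{dB2}, and in any rank by matrix divisors and the
Harder--Narasimhan recursion \cite{dB1}. Fu, Hoskins \& Pepin Lehalleur
\cite{FHP} lifted the rank 2 formula to Chow motives by means of Kimura
finiteness, and Ghosh \& Saha \cite{GS} extended their decomposition to
families of curves. Nearer to our method is Arapura's use \cite{Ar} of
correspondences that are surjective on cohomology, which transfers the Hodge
and standard conjectures from powers of $C$ to moduli spaces of bundles.
That argument does not count algebraic classes. The device of playing a
correspondence against its transpose is familiar from the theory of the
standard conjectures \cite{Kl}.

In \S2 we show that $\nu$ and its transpose preserve algebraic classes, and
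prove Lieberman's duality. In \S3 we obtain the monomial basis from one
Riemann--Roch calculation. In \S4 we prove the theorems.

\section{Two correspondences.}

In this section we write down the algebraic cycles that the proof needs.
Pull-backs are omitted from the notation, and $\int_X$ denotes push-forward
along a factor $X$ of a product.

The class $\phi=c_1(\cL)$ is algebraic. Integrating $c_2(\End\cU)$ over $C$,
and restricting it to $\{pt\}\times\MC$, shows that $\alpha$ and $\beta$ are
algebraic. By \eqref{kun}, so is $\psi$.

The map $\nu$ does not depend on the basis of $H^1(C)$. We take this basis to
be symplectic, with $e_ae_{a'}=-f$, where $a'=a+g$ and $1\leq a\leq g$.
If $\eta=\sum_{a=1}^{2g}\eta_ae_a$, where the $\eta_a$ are odd classes on some
other variety, then $\frac12\int_C\eta^2=\sum_{a=1}^g\eta_a\eta_{a'}$.
These summands commute and have square zero, so
\begin{equation}\label{gauss}
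 \exp\Bigl(\frac s2\int_C\eta^2\Bigr)=\prod_{a=1}^g(1+s\,\eta_a\eta_{a'}).
\end{equation}

The first correspondence is the one used in \cite[Proposition 6.1]{BKN}.
We abbreviate $\nu(1\otimes\omega)$ to $\nu(\omega)$ and define the transpose
$\tau:H^*(\MC)\to H^*(\JC)$ by
\begin{equation}\label{adj}
 \int_{\JC}\omega\,\tau(y)=\int_{\MC}\nu(\omega)\,y
 \qquad\text{for all }\omega\in H^*(\JC).
\end{equation}
Since $\nu$ triples degrees, $\tau$ maps $H^{2n-3k}(\MC)$ to $H^{2g-k}(\JC)$.

\begin{lemma}\label{corr}
Both $\nu$ and $\tau$ send algebraic classes to algebraic classes.
\end{lemma}

\begin{proof}
Take $\eta=\phi-\psi$ in \eqref{gauss}. The coefficient of $s^g$ is an
algebraic class
\[
 \Gamma=\prod_{a=1}^g(\phi_a-\psi_a)(\phi_{a'}-\psi_{a'})
\]
on $\MC\times\JC$, and
$\kappa=\int_{\JC}\Gamma=\int_{\JC}\prod_a\phi_a\phi_{a'}$ is a non-zero
rational number. Odd classes have square zero, so $\Gamma$ is killed by each
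of the $2g$ classes $\phi_a-\psi_a$. The ideal that they generate contains
$\omega-\nu(\omega)$ for every $\omega\in H^*(\JC)$. Hence
$\omega\Gamma=\nu(\omega)\Gamma$. Integrating over $\JC$, and then using
\eqref{adj}, we find
\[
 \nu(\omega)=\kappa^{-1}\int_{\JC}\omega\,\Gamma,\qquad
 \tau(y)=\kappa^{-1}\int_{\MC}\Gamma\,y. \qedhere
\]
\end{proof}

The second correspondence is the Fourier transform, which gives Lieberman's
duality (\cite{Lieb}, \cite{Kl}).

\begin{lemma}\label{fourier}
$\dim\HA^k(\JC)=\dim\HA^{g-k}(\JC)$ for all $k$.
\end{lemma}

\begin{proof}
On $\JC\times\JC$, mark classes from the second factor with a bar.
The algebraic class
\[
 \exp\int_C\phi\bar\phi
 =\prod_{a=1}^g(1+\phi_a\bar\phi_{a'})(1-\phi_{a'}\bar\phi_a)
\]
acts as a correspondence on $H^*(\JC)$ by permuting the monomials in the
$\phi_a$ up to sign, taking degree $m$ to degree $2g-m$. It therefore embeds
$\HA^k(\JC)$ in $\HA^{g-k}(\JC)$, and vice versa.
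\end{proof}

\section{The lower half of the cohomology.}

This section concerns only ordinary cohomology. Let $S_m$ be the set of
triples $(i,j,k)$ of non-negative integers with
\[
 2i+4j+3k=m,\qquad i+k<g,\qquad j+k<g .
\]
We shall prove the following statement, which King \& Newstead
\cite[Proposition 2.1]{KN} derive from results of \cite{Ne1} and \cite{Ne2}.

\begin{proposition}\label{basis}
For $m\leq n$, the map $\nu$ restricts to an isomorphism
\[
 \bigoplus_{(i,j,k)\in S_m}\alpha^i\beta^j\otimes H^k(\JC)
 \longrightarrow H^m(\MC).
\]
\end{proposition}

We count as in \cite[Remark 2.3]{KN}. If $h(t)=\sum_{k=0}^{2g}h_kt^k$
satisfies $h_k=h_{2g-k}$, then collecting the terms with indices $k$ and
$2g-k$ gives
\[
 h(t^3)-t^{2g}h(t)=\sum_{k<g}h_k\,t^{3k}\,(1-t^{2(g-k)})(1-t^{4(g-k)}),
\]
and hence
\begin{equation}\label{count}
 \frac{h(t^3)-t^{2g}h(t)}{(1-t^2)(1-t^4)}
 =\sum_m t^m\sum_{(i,j,k)\in S_m}h_k .
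\end{equation}

To show that the monomials span, we use Mumford's source of relations, the
vanishing of the Chern classes of a direct image bundle beyond its rank (see
\cite[\S9]{AB}, and \cite{Za} for the full calculation). We need the relations
only modulo $\beta$, where they are very simple (compare \cite{Ne3}).
Put $\gamma=\int_C\psi^2=2\sum_{a=1}^g\psi_a\psi_{a'}$, and for
$I\subseteq\{1,\dots,2g\}$ let $\psi_I$ be the ordered product of the $\psi_a$
with $a\in I$.

\begin{lemma}\label{rel}
If $i\geq0$ and $i+|I|\geq g$, then in the ring $R=H^*(\MC)/(\beta)$ we have
\[
 \psi_I\sum_{0\leq r\leq i/3}
 \frac{\alpha^{i-3r}}{(i-3r)!}\,\frac{(2\gamma/3)^r}{r!}=0 .
\]
\end{lemma}

\begin{proof}
Tensoring by a line bundle on $C$ does not change $\End\cU$, so we may assume
that $\deg\xi=4g-3$. A stable bundle of slope greater than $2g-2$ has no
$H^1$. Thus the direct image of $\cU\otimes\cL$ on $\MC\times\JC$ is a vector
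bundle $W$ of rank $2g-1$, and the higher direct image vanishes.

Since $H^1(\MC)=0$, we have $c_1(\cU)=(4g-3)f+x$ with $x\in H^2(\MC)$.
The Chern roots of $\cU$ are $\frac12c_1(\cU)\pm\sqrt q$, where
$q=-\frac14c_2(\End\cU)$. From now on we work modulo $\beta$. Then
$q=-\psi-\frac12\alpha f$, $q^2=\psi^2$ and $q^3=0$, so
\[
 \ch(\cU)=e^{c_1(\cU)/2}
 \bigl(2-\psi-\tfrac12\alpha f+\tfrac1{12}\psi^2\bigr).
\]
The Todd class of $C$ is $1-(g-1)f$, and Grothendieck--Riemann--Roch gives
\begin{align*}
 e^{-x/2}\ch(W)
 &=\int_C\bigl(1+(g-\tfrac12)f\bigr)\bigl(1+\phi+\tfrac12\phi^2\bigr)
   \bigl(2-\psi-\tfrac12\alpha f+\tfrac1{12}\psi^2\bigr)\\
 &=(2g-1)+\Bigl(\int_C\phi^2-\frac\alpha2\Bigr)-\int_C\phi\psi
   +\frac\gamma{12}.
\end{align*}
Write the Chern roots of $W$ as $(x-u_l)/2$, for $1\leq l\leq 2g-1$, so that
the left side is $\sum_le^{-u_l/2}$. Comparing degrees,
\[
 \sum u_l=\alpha-2\int_C\phi^2,\qquad
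 \sum u_l^2=-8\int_C\phi\psi,\qquad
 \sum u_l^3=-4\gamma,
\]
and all higher power sums vanish. Put
$Z(t)=\exp(\alpha t+\frac23\gamma t^3)$. Completing the square, we obtain
\begin{align*}
 \prod_{l=1}^{2g-1}(1+tu_l)
 &=\exp\Bigl(\alpha t-2t\int_C\phi^2+4t^2\int_C\phi\psi
    -\tfrac43\gamma t^3\Bigr)\\
 &=Z(t)\exp\Bigl(-2t\int_C(\phi-t\psi)^2\Bigr).
\end{align*}
The left side has degree less than $2g$ in $t$. Apply \eqref{gauss} with
$s=-4t$ and $\eta=\phi-t\psi$, and divide by $(-4t)^g$. It follows that only
powers of $t$ below $t^g$ occur in
\[
 Z(t)\prod_{a=1}^g\Bigl(\bigl(\phi_a\phi_{a'}-\tfrac1{4t}\bigr)
 -t\psi_a\phi_{a'}+t\psi_{a'}\phi_a+t^2\psi_a\psi_{a'}\Bigr)
 =\sum_I t^{|I|}Z(t)\,\psi_I\,\Phi_I .
\]
Here $\Phi_I$, read off by expanding the product, is
$\pm\prod_{a\notin I}\phi_a$ plus a $\QQ[t^{-1}]$-linear combination of
shorter monomials in the $\phi_a$. By triangularity, the $\Phi_I$ form a basis
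of $H^*(\JC)[t^{-1}]$ over $\QQ[t^{-1}]$. Hence each coefficient
$t^{|I|}Z(t)\psi_I$ lies in $t^{g-1}R[t^{-1}]$. The vanishing of its term in
$t^{i+|I|}$ is the stated relation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basis}]
As $\nu$ is surjective, $H^m(\MC)$ is spanned by the finitely many monomials
$\alpha^i\beta^j\psi_I$ of degree $m$. If $i+|I|\geq g$, then Lemma \ref{rel}
expresses such a monomial in terms of others which have either larger $j$, or
the same $j$ and smaller $i$. So the monomials with $i+|I|<g$ span. They also
satisfy $j+|I|<g$, because $3(j+|I|)\leq m\leq3g-3$. The map in the
proposition is therefore surjective. Its source and target have the same
dimension, by \eqref{harder} and by \eqref{count} with $h(t)=P(\JC;t)$.
\end{proof}

\section{Proof of Theorems 1 and 2.}

Fix $p$ with $0\leq2p\leq n$. Every triple in $S_{2p}$ has even third entry.
Put
\[
 V=\bigoplus_{(i,j,2k)\in S_{2p}}\alpha^i\beta^j\otimes\HA^k(\JC),
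 \qquad
 V'=\bigoplus_{(i,j,2k)\in S_{2p}}\HA^{g-k}(\JC).
\]
Since $\alpha$ and $\beta$ are algebraic, Lemma \ref{corr} provides maps
\begin{equation}\label{chain}
 V\xrightarrow{\ \nu\ }\HA^p(\MC)
 \xrightarrow{\ \alpha^{n-2p}\ }\HA^{n-p}(\MC)
 \xrightarrow{\ \sigma\ }V',
\end{equation}
where the component of $\sigma(y)$ with index $(i,j,2k)$ is
$\tau(\alpha^i\beta^jy)$.

All three maps are injective. For the first, this is Proposition \ref{basis}.
For the second it is Hard Lefschetz: $\alpha$ spans $H^2(\MC)$, so it is a
non-zero multiple of an ample class. For the third, suppose that
$\sigma(y)=0$. By \eqref{adj}, $y$ is orthogonal to
$\alpha^i\beta^j\nu(\omega)$ for all $(i,j,2k)\in S_{2p}$ and all
$\omega\in H^{2k}(\JC)$, algebraic or not. These classes span $H^{2p}(\MC)$ by
Proposition \ref{basis}, so $y=0$ by Poincar\'e duality.

But $\dim V=\dim V'$ by Lemma \ref{fourier}. Hence the maps in \eqref{chain}
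are all isomorphisms, and
\[
 \HA^p(\MC)=\nu(V),\qquad \HA^{n-p}(\MC)=\nu(\alpha^{n-2p}V).
\]
As $p$ varies this covers every degree, so
$\HA^*(\MC)\subseteq\nu\bigl(\QQ[\alpha,\beta]\otimes\HA^*(\JC)\bigr)$.
Lemma \ref{corr} gives the opposite inclusion, and Theorem \ref{two} follows.

We have also shown that, for $2p\leq n$,
\[
 \dim\HA^p(\MC)=\sum_{(i,j,2k)\in S_{2p}}\dim\HA^k(\JC).
\]
The left side is unchanged when $p$ is replaced by $n-p$, by \eqref{chain}.
So is the right side, because $(i,j,k)\mapsto(g-1-k-i,\,g-1-k-j,\,k)$ is a
bijection from $S_m$ to $S_{2n-m}$. The equality thus holds for all $p$.
By Lemma \ref{fourier} we may take $h(t)=\PA(\JC;t^2)$ in \eqref{count},
which then reads
\[
 \frac{\PA(\JC;t^6)-t^{2g}\PA(\JC;t^2)}{(1-t^2)(1-t^4)}=\PA(\MC;t^2).
\]
This is Theorem \ref{one}. \qed

\begin{remark}
Algebraic correspondences also preserve Hodge classes, so the same proof gives
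both theorems with Hodge classes in place of algebraic ones. In particular we
recover the observation of \cite{BKN} that $\MC$ satisfies the Hodge
conjecture whenever $\JC$ does.
\end{remark}

\renewcommand{\refname}{References.}
\begin{thebibliography}{BKN}

\bibitem[Ar]{Ar} D. Arapura, Motivation for Hodge cycles,
{\it Adv. Math.} {\bf 207} (2006) 762--781.

\bibitem[AB]{AB} M.F. Atiyah \& R. Bott, The Yang--Mills equations over
Riemann surfaces, {\it Philos. Trans. Roy. Soc. London Ser. A} {\bf 308}
(1983) 523--615.

\bibitem[BKN]{BKN} V. Balaji, A.D. King \& P.E. Newstead, Algebraic cohomology
of the moduli space of rank 2 vector bundles on a curve, {\it Topology}
{\bf 36} (1997) 567--577; arXiv:alg-geom/9502019.

\bibitem[Co]{Co} A. Collino, The rational equivalence ring of symmetric
products of curves, {\it Illinois J. Math.} {\bf 19} (1975) 567--583.

\bibitem[dB1]{dB1} S. del Ba\~no, On the Chow motive of some moduli spaces,
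{\it J. Reine Angew. Math.} {\bf 532} (2001) 105--132.

\bibitem[dB2]{dB2} S. del Ba\~no, On the motive of moduli spaces of rank two
vector bundles over a curve, {\it Compositio Math.} {\bf 131} (2002) 1--30;
see also arXiv:alg-geom/9501013.

\bibitem[FHP]{FHP} L. Fu, V. Hoskins \& S. Pepin Lehalleur, Motives of moduli
spaces of bundles on curves via variation of stability and flips,
arXiv:2011.14872.

\bibitem[GS]{GS} S. Ghosh \& S. Saha, Cycles on the universal moduli of rank 2
bundles over the hyperelliptic locus, arXiv:2611.20620.

\bibitem[Ha]{Ha} G. Harder, Eine Bemerkung zu einer Arbeit von P.E. Newstead,
{\it J. Reine Angew. Math.} {\bf 242} (1970) 16--25.

\bibitem[KN]{KN} A.D. King \& P.E. Newstead, On the cohomology ring of the
moduli space of rank 2 vector bundles on a curve, {\it Topology} {\bf 37}
(1998) 407--418; arXiv:alg-geom/9502018.

\bibitem[Kl]{Kl} S.L. Kleiman, Algebraic cycles and the Weil conjectures, in
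{\it Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland (1968)
359--386.

\bibitem[Lieb]{Lieb} D.I. Lieberman, Numerical and homological equivalence of
algebraic cycles on Hodge manifolds, {\it Amer. J. Math.} {\bf 90} (1968)
366--374.

\bibitem[Ne1]{Ne1} P.E. Newstead, Topological properties of some spaces of
stable bundles, {\it Topology} {\bf 6} (1967) 241--262.

\bibitem[Ne2]{Ne2} P.E. Newstead, Characteristic classes of stable bundles of
rank 2 over an algebraic curve, {\it Trans. Amer. Math. Soc.} {\bf 169} (1972)
337--345.

\bibitem[Ne3]{Ne3} P.E. Newstead, On the relations between characteristic
classes of stable bundles of rank 2 over an algebraic curve,
{\it Bull. Amer. Math. Soc.} {\bf 10} (1984) 292--294.

\bibitem[Th]{Th} M. Thaddeus, Stable pairs, linear systems and the Verlinde
formula, {\it Invent. Math.} {\bf 117} (1994) 317--353.

\bibitem[Za]{Za} D. Zagier, On the cohomology of moduli spaces of rank two
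vector bundles over curves, in {\it The Moduli Space of Curves},
Progr. Math. {\bf 129}, Birkh\"auser (1995) 533--563.

\end{thebibliography}

\end{document}
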